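\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{nosep,topsep=1ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\bar d}

\title{Optimal Additive Approximation Schemes for Distance Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distance labeling is a basic problem in the distributed representation of graphs: each vertex receives a bit string, and the distance between two vertices must be recovered from their two strings alone. In $n$-vertex undirected unweighted graphs, additive error $2$ is achievable with $o(n)$ bits per label, whereas error $1$ requires linearly many. We determine the leading constant for the following problems.

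For $+1$-approximate distances in general graphs, and for exact distances in bipartite graphs, the best published labels have $n/2+o(n)$ bits, against a lower bound of $n/4$ [Alstrup, Gavoille, Halvorsen and Petersen, SODA 2016]. We close both gaps with labels of $n/4+o(n)$ bits.

For graphs with positive real weights at most $W$, we achieve the same length with error $(1+\delta)W$, for any fixed $\delta>0$. No scheme with error below $2W$ has a smaller leading constant.

We start from the decomposition into constant-diameter clusters and a low-degree remainder that Jin, Kirkpatrick, Stawarz and Vassilevska Williams used for approximate APSP. We draw the clusters from the solution of a concave program, which bounds the number of bits each vertex needs to correct its cluster-based estimates.
\end{abstract}

\section{Introduction}

A \emph{distance labeling scheme} assigns a binary label to every vertex of an $n$-vertex graph $G=(V,E)$, so that a decoder that sees the labels of $u$ and $v$, but not the graph, can output the distance $d(u,v)$. The \emph{length} of a scheme is the largest number of bits in a label. The problem goes back to Graham and Pollak \cite{GP72}. For undirected unweighted graphs, Winkler's proof of their squashed cube conjecture \cite{Win83} gives length about $(\log_2 3)n$, and counting shows that linear length is necessary (see \cite{GPPR04}). Alstrup, Gavoille, Halvorsen and Petersen \cite{AGHP16} obtained length $\frac{\log_2 3}{2}n+o(n)$.

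Our subject is \emph{additive approximation}. In a $+C$-approximate scheme, the decoder outputs a value between $d(u,v)$ and $d(u,v)+C$. Gawrychowski, Kosowski and Uzna\'nski \cite{GKU16} showed that $o(n)$ bits suffice when $C=2$. The case $C=1$ is different. Vertices on opposite sides of a bipartite graph are at distance $1$ or at least $3$, so $+1$-approximate labels reveal all edges of such a graph and need about $n/4$ bits \cite{AGHP16}. Thus $1$ is the only positive integer error for which the length is linear.

Two different constructions of $+1$-approximate labels, in \cite{AGHP16} and \cite{GKU16}, have length $n/2+o(n)$. Both spend one bit on every pair of vertices. The same factor of two, between $n/4$ and $n/2$, is left in \cite{AGHP16} for \emph{exact} distances in bipartite graphs. To our knowledge, neither gap has been narrowed since.

\subsection{New Results}

We show that the lower bound is the right answer in both cases.

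\begin{theorem}\label{thm:main}
Undirected unweighted $n$-vertex graphs have a $+1$-approximate distance labeling scheme of length $n/4+o(n)$. Bipartite graphs have an exact scheme of length $n/4+o(n)$.
\end{theorem}

In particular, labels for all distances in a bipartite graph need only be $o(n)$ bits longer than labels for adjacency. We derive Theorem~\ref{thm:main} from a statement about weighted graphs, in which the length does not depend on the weights.

\begin{theorem}\label{thm:weighted}
For every fixed $\delta>0$ and every $W>0$, undirected $n$-vertex graphs with real edge weights in $(0,W]$ have a $+(1+\delta)W$-approximate distance labeling scheme of length $n/4+o(n)$.
\end{theorem}

For integer weights and constant $W$, taking $\delta<1/W$ and rounding down gives error $W$. The optimal length is then $n/4+o(n)$ for each of the errors $W,\dots,2W-1$. The trade-off of \cite{AGHP16} uses at least $n/2$ bits throughout this range. Table~\ref{tab} collects the bounds.

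\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Graphs & Error & Lower bound & Previous & This work\\ \hline
Unweighted & $1$ & $n/4$ & $n/2$ \cite{AGHP16,GKU16} & $n/4$\\
Unweighted bipartite & $0$ & $n/4$ & $n/2$ \cite{AGHP16} & $n/4$\\
Weights in $\{1,\dots,W\}$ & $W,\dots,2W-1$ & $n/4$ & $n/2$ or more \cite{AGHP16} & $n/4$\\ \hline
\end{tabular}
\caption{Label lengths up to $o(n)$, for constant $W$.}\label{tab}
\end{table}

Our improvement concerns length only. The exact schemes of \cite{AGHP16} decode in constant time. Our decoder is deterministic and always correct, but it comes from the probabilistic method and we claim no bound on its running time. Our $o(n)$ term comes from the triangle removal lemma and is only slightly sublinear.

\subsection{Further Related Works}

Sparse graphs have exact labels of sublinear length \cite{ADKP16,GKU16}. Barriers to much shorter labels in sparse graphs, exact or approximate, are given in \cite{KUV19,KKR26}. For adjacency, the counting bound is attained up to $o(n)$ in every hereditary class \cite{BEGS21}. The analogous statement for distances is false: Section~\ref{sec:lower} shows that the exact scheme of Theorem~\ref{thm:main} cannot be extended from bipartite to triangle-free graphs.

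\subsection{Technical Overview}

Jin, Kirkpatrick, Stawarz and Vassilevska Williams \cite{JKSV25} speed up additive approximations of all-pairs shortest paths (APSP) by splitting the graph into few clusters of constant diameter and a low-degree remainder. From any source, the distances into one cluster are a common offset plus bounded terms. They exploit this to multiply matrices with small entries, and they search the remainder directly. For labels, the same idea means that a vertex $u$ can afford all the offsets. With star-shaped clusters, $u$ then knows the distance to each clustered vertex $y$ up to $+2$, much as in \cite{GKU16}. One more bit reduces the error to $+1$. Sharing these bits evenly gives $n/2$, and we have to save half of them.

The first saving comes from the choice of clusters. If the neighbors of $z$ lie at clearly different distances from $u$, a few samples of them locate $d(u,z)$ up to $+1$. Otherwise, one stored number locates almost all the neighbors. So the set $U(u)$ of vertices for which $u$ lacks a bit behaves like an independent set. Kahn used a similar dichotomy to count height functions \cite{Kah01}. We combine it with a concave program modeled on graph entropy \cite{CKLMS90}. The program gives each vertex a \emph{budget} $c(y)\ge1/4$, such that $U(u)$ has total budget about $n/4$ at most. Outside a subgraph of bounded degree, the budgets of the two ends of an edge add up to at least $1$. If $u$ spends $c(y)$ bits on each $y\in U(u)$, then such adjacent pairs have the whole bit that they need.

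Other pairs may have just half a bit. For them we use the triangle removal lemma, following the link between hub labelings and Ruzsa--Szemer\'edi graphs found by Kosowski, Uzna\'nski and Viennot \cite{KUV19}. It gives almost every unresolved pair $u,v$ two \emph{witnesses} on a shortest path, with total budget at least $1$. Each endpoint knows its distance to one witness. Hence it is enough for the opposite endpoint to correct its estimate for that witness.

The second saving is that corrections can be one-sided. A \emph{mark} certifies that an estimate is too large, and a missing mark certifies nothing. Marking a random half of the overestimates costs only $\log_2\frac54<0.322$ bits per entry. Two vertices that spend half a bit each on their pair can ensure that one of them marks it, while each does so with probability $7/12$. After these marks are placed, so few pairs are unresolved that the unspent budget pays for them.

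\subsection{Organization}

Section~\ref{sec:prelim} proves the decomposition lemma and two further tools. Section~\ref{sec:labels} first gives a warm-up scheme of length $n/3+o(n)$, and then proves Theorems~\ref{thm:main} and~\ref{thm:weighted}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$, and $x^+=\max\{x,0\}$. For $\tau\in[0,1]$ and $q\in(0,1)$, let
\[
\KL(\tau\|q)=\tau\log\frac{\tau}{q}+(1-\tau)\log\frac{1-\tau}{1-q},\qquad\text{where }0\log0=0.
\]

We scale the weights so that $W=1$. We assume that $G$ is connected, since components can be labeled separately and identified with $O(\log n)$ extra bits. Fix a small $\eps>0$ such that $1/\eps$ is a multiple of $4$, and let $n$ be large in terms of $\eps$. Constants in $O(\cdot)$ are absolute, while $O_\eps(\cdot)$ and $o(\cdot)$ may depend on $\eps$. Every label contains $n$, $\eps$ and the lengths of its constantly many fields. Let $\bd(u,v)$ be $d(u,v)$ rounded up to a multiple of $\eps$. A \emph{pair} is an unordered pair of distinct vertices.

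\begin{lemma}[Triangle removal \cite{RS78}]\label{lem:removal}
For every $\eta>0$ there is $\zeta>0$ such that every $N$-vertex graph with at most $\zeta N^3$ triangles can be made triangle-free by deleting at most $\eta N^2$ edges.
\end{lemma}

A \emph{tour} is a numbering $v_1,\dots,v_n$ of $V$ with $\sum_{i<n}d(v_i,v_{i+1})\le4n$. Once a tour is fixed, we identify vertices with their numbers. The next lemma is a variant of the encoding in \cite{GKU16}.

\begin{lemma}[Lists]\label{lem:list}
Given disjoint vertex sets of weak diameter at most $2$, there is a tour in which each set is an interval. For any tour, any $u\in V$ and any $X\subseteq V$, the \emph{list} $\{(x,\bd(u,x)):x\in X\}$ can be stored in $O(\sqrt{n|X|}+|X|\log(1/\eps)+\log n)$ bits.
\end{lemma}
\begin{proof}
In a preorder of a spanning tree, consecutive distances sum to at most $2n$. Delete all but one vertex of each given set $H$, which does not increase the sum. Reinsert the rest of $H$ right after that vertex, which adds at most $2|H|$.

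For the list, go through $X$ in tour order. Store the successive differences of the vertex numbers and of the values $\lfloor d(u,x)\rfloor$. A difference $g$ has a prefix-free code of $O(1+\sqrt{|g|})$ bits, and the absolute differences sum to $O(n)$. By Cauchy--Schwarz this takes $O(\sqrt{n|X|}+\log n)$ bits. Another $O(\log(1/\eps))$ bits per entry give $\bd(u,x)$.
\end{proof}

By concavity, lists of average size $O(\eps^2n)$ take $O(\eps n)$ bits on average.

\subsection{A Decomposition Lemma}

The following lemma summarizes what the clusters provide. Given budgets $c$, write $c(X)=\sum_{x\in X}c(x)$. Call a pair or an edge $\{x,y\}$ \emph{rich} if $c(x)+c(y)\ge1$, and \emph{poor} otherwise.

\begin{lemma}\label{lem:decomp}
There are a tour, budgets $c(y)\in[\frac14,\frac34]$ that are multiples of $\eps$, estimates $e(u,y)\ge d(u,y)$, sets $U(u)\subseteq V$, \emph{base labels} of total length $O(\eps n^2)$, and \emph{tags} of $O_\eps(\log n)$ bits per vertex, such that:
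\begin{enumerate}[label=(\alph*)]
\item Every vertex is incident to $O_\eps(1)$ poor edges.
\item If some shortest $u$--$y$ path contains a vertex of budget above $\frac14$, then $e(u,y)\le d(u,y)+2+2\eps$. If $y\notin U(u)$, then $e(u,y)\le d(u,y)+1+\eps$.
\item $\sum_{u}\bigl(c(U(u))-n/4\bigr)^+=O(\eps n^2)$.
\item Suppose we are given the base label of $u$, and the number and budget of $y$. If $c(y)>\frac12$, this determines $e(u,y)$ and whether $y\in U(u)$. If $c(y)>\frac14$, it suffices to know also the tag of $y$. In all cases it suffices to know also the base label of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Budgets.} Let $\Delta=\eps^{-17}$, and let $p\in(0,1]^V$ maximize the concave function
\[
\sum_{v\in V}\ln p(v)-\frac1\Delta\sum_{xy\in E}\bigl(p(x)+p(y)-1\bigr)^+ .
\]
A maximum exists because the function tends to $-\infty$ as any coordinate tends to $0$. The first-order optimality conditions give numbers $\lambda_{xy}\in[0,1/\Delta]$ for the edges and $\nu_v\ge0$ for the vertices with
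\begin{equation}\label{eq:kkt}
\frac1{p(v)}=\lambda(v)+\nu_v,\qquad\text{where }\lambda(v)=\sum_{z:\,vz\in E}\lambda_{vz}.
\end{equation}
Here $\lambda_{xy}=0$ if $p(x)+p(y)<1$, $\lambda_{xy}=1/\Delta$ if $p(x)+p(y)>1$, and $\nu_v=0$ if $p(v)<1$. Multiplying \eqref{eq:kkt} by $p(v)$ and summing over $v$ yields
\begin{equation}\label{eq:mass}
\sum_{xy\in E}\lambda_{xy}+\sum_v\nu_v\le n,\qquad\text{and hence}\qquad\sum_v\lambda(v)\le2n.
\end{equation}
Obtain $c(v)$ by rounding $\min\{\frac34,\frac1{4p(v)}\}$ up to a multiple of $\eps$. Then $c(v)>\frac14$ exactly when $p(v)<1$, and $c(v)>\frac12$ exactly when $p(v)<\frac12$.

Both ends of a poor edge $xy$ have budget below $\frac34$. Therefore $\frac1{p(x)}+\frac1{p(y)}<4$, which implies $p(x)+p(y)>1$ and $\lambda_{xy}=1/\Delta$. Since $\lambda(x)\le1/p(x)<3$, fewer than $3\Delta$ poor edges meet $x$. This proves (a).

\medskip\noindent\emph{Clusters.}
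Let $R=\{v:\lambda(v)<\eps\}$ be the remainder. By \eqref{eq:kkt}, its vertices have $p(v)=1$, and so they have budget $\frac14$ and degree below $\eps\Delta$. For a vertex $y$ with $\lambda(y)>0$, a \emph{random neighbor} of $y$ is one that equals $z$ with probability $\lambda_{yz}/\lambda(y)$.

Let $k=\eps^{-4}$. Split $V\setminus R$ into $\eps^{-2}$ groups of at most $\lceil\eps^2n\rceil$ vertices. Independently for each group and each $i\in\{0,\dots,k\}$, draw independent exponential variables $\xi(z)$ of mean $1$ for all $z\in V$. For $y$ in the group, let the \emph{center} $\sigma_i(y)$ be the neighbor $z$ that minimizes $\xi(z)/\lambda_{yz}$. This is the standard correlated sampling by exponential clocks. The centers $\sigma_0(y),\dots,\sigma_k(y)$ are independent random neighbors of $y$.

The minimum above has mean $1/\lambda(y)\le1/\eps$, so $\E[\xi(\sigma_i(y))]\le1/(\eps\Delta)=\eps^{16}$. For one group and one index $i$, the expected number of vertices $z$ with $\xi(z)\le\eps^8$ is at most $\eps^8n$. By Markov's inequality, so is the expected number of vertices $y$ whose center has $\xi>\eps^8$. The set $S$ of all centers therefore satisfies
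\[
\E|S|\le\eps^{-2}(k+1)\cdot2\eps^8n=O(\eps^2n).
\]
A \emph{cluster} is a class of vertices of $V\setminus R$ with the same $\sigma_0$. There are at most $|S|$ clusters, each of weak diameter at most $2$. Take a tour in which they are intervals.

\medskip\noindent\emph{Estimates.}
Fix $u$. Call a vertex $z$ with $\lambda(z)>0$ \emph{flat} if, for some multiple $t_z$ of $\eps$, a random neighbor $x$ of $z$ has $\bd(u,x)\in[t_z-1,t_z]$ with probability at least $1-\eps^3$. Fix one such $t_z$. Flatness and $t_z$ depend on $u$, but not on the sampled centers. For each $y$, apply the first rule that fits.
\begin{enumerate}
\item If $y\in R$, let $e(u,y)=\min_{s\in S}\{\bd(u,s)+\bd(s,y)\}$, with $\min\emptyset=\infty$. Put $y$ in $U(u)$.
\item If $z=\sigma_0(y)$ is flat, let $e(u,y)=t_z$ provided that $\bd(u,y)\in[t_z-1,t_z]$. If this fails, let $e(u,y)=\bd(u,y)$ and put $y$ in an exception set $Z(u)$.
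\item If $c(y)\le\frac12$ and two of the values $\bd(u,\sigma_i(y))$ differ by more than $1$, let $e(u,y)=1+\min_i\bd(u,\sigma_i(y))$.
\item Otherwise let $e(u,y)=1+\bd(u,\sigma_0(y))$. Put $y$ in $U(u)$.
\end{enumerate}
No rule underestimates. Rule 2 has error at most $1+\eps$. So does rule 3, because there
\[
d(u,y)\ge\max_i\bd(u,\sigma_i(y))-\eps-1>e(u,y)-1-\eps.
\]
Rule 4 has error at most $2+\eps$. In rule 1, suppose that a shortest path contains a vertex $x$ with $c(x)>\frac14$. Then $x\notin R$, and $s=\sigma_0(x)$ gives error at most $2+2\eps$. This proves (b).

\medskip\noindent\emph{The total budget of $U(u)$.}
Suppose that $y\notin R$ is not flat and $c(y)\le\frac12$. Let $x$ be a random neighbor of $y$, and let $t$ be the largest value with $\Pr[\bd(u,x)\ge t]\ge\eps^3/2$. Then $\Pr[\bd(u,x)>t]<\eps^3/2$. As $y$ is not flat, $\Pr[\bd(u,x)<t-1]>\eps^3/2$. So the condition of rule 3 fails with probability at most $2(1-\eps^3/2)^k=O(\eps)$, and $\Pr[y\in U(u)]=O(\eps)$.

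Let $Y$ consist of the other vertices outside $R$, namely those that are flat or have $p(y)<\frac12$. Such a vertex belongs to $U(u)$ only if $\sigma_0(y)$ is not flat. Using $\lambda(y)<\eps$ on $R$ and \eqref{eq:mass}, we get
\[
\E\Bigl[\sum_{y\in U(u)}\lambda(y)\Bigr]\le O(\eps n)+\sum_{y\in Y}\ \sum_{z\text{ not flat}}\lambda_{yz}.
\]
If an edge occurs twice in the double sum, then its ends are in $Y$ and are not flat. Both then have $p<\frac12$, and the edge has $\lambda_{yz}=0$. So the double sum is at most $\sum_{xy\in E}\lambda_{xy}$. Since $c(y)\le\frac14(\lambda(y)+\nu_y)+\eps$, inequality \eqref{eq:mass} gives $\E[c(U(u))]\le n/4+O(\eps n)$.

The $\eps^{-2}$ groups contribute independently to $c(U(u))$, each at most $\lceil\eps^2n\rceil$. The standard deviation is thus $O(\eps n)$, and $\E[(c(U(u))-n/4)^+]=O(\eps n)$. Also, each $y\notin R$ chooses $\sigma_0(y)=z$ with probability at most $\lambda_{yz}/\eps$, so
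\[
\E|Z(u)|\le\sum_{z\text{ flat}}\eps^3\lambda(z)/\eps\le2\eps^2n.
\]
By Markov's inequality, we can fix the centers so that (c) holds, $|S|=O(\eps^2n)$, and $\sum_u|Z(u)|=O(\eps^2n^2)$.

\medskip\noindent\emph{Base labels.}
The tag of $y$ says whether $y\in R$, and if not, names $\sigma_0(y),\dots,\sigma_k(y)$. The base label of $u$ contains its number, budget and tag. It contains its lists for $S$, for $Z(u)$, and for the set of first vertices of the clusters. Finally, for each cluster with center $z$, it stores $\bd(u,z)$, whether $z$ is flat, and $t_z$ if so. These values are within $O(1)$ of the listed distance to the first vertex of the cluster, so they take $O(\log(1/\eps))$ bits per cluster. The total length is $O(\eps n^2)$.

A vertex with $c(y)>\frac14$ is outside $R$, and its number identifies its cluster. If $c(y)>\frac12$, only rules 2 and 4 can apply, and they need nothing more. Rule 3 needs the tag of $y$, and rule 1 needs the list of $y$ for $S$. This proves (d).
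\end{proof}

\subsection{A Hub Lemma}

Fix the objects of Lemma~\ref{lem:decomp}, and let $I(u,v)=\{y:d(u,y)+d(y,v)\le d(u,v)+1\}$. As in \cite{KUV19}, a random sample handles the pairs for which this set is large, and a Ruzsa--Szemer\'edi argument handles the others.

\begin{lemma}\label{lem:hub}
There are a set $A\subseteq V$ of size $O(\eps^2n)$ and sets $B(u)\ni u$ with $\sum_u|B(u)|=o(n^2)$, each containing $O_\eps(\sqrt n)$ vertices of budget at most $\frac12$, such that all but $O(\eps n^2)$ pairs $\{u,v\}$ are of one of two kinds:
\begin{itemize}
\item \emph{Easy:} $I(u,v)$ meets $A$ or $B(u)\cap B(v)$.
\item \emph{Hard:} a shortest $u$--$v$ path contains two distinct designated \emph{witnesses} $h(u,v)\in B(v)\setminus\{u\}$ and $h(v,u)\in B(u)\setminus\{v\}$, whose budgets sum to at least $1$.
\end{itemize}
Moreover, for all $u$ and $y$, at most $\sqrt n$ hard pairs $\{u,v\}$ have $h(u,v)=y$.
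\end{lemma}

\begin{proof}
Let $K=\eps^{-3}$, and call a pair \emph{thin} if $|I(u,v)|\le K$. Sample each vertex into $A$ with probability $\eps^2$. If a pair is not thin, $A$ misses $I(u,v)$ with probability at most $e^{-1/\eps}\le\eps$. So we can fix $A$ of size $O(\eps^2n)$ that makes all but $O(\eps n^2)$ of these pairs easy.

For integers $0\le i,j<2K$, form a tripartite graph on three copies of $V$, whose vertices we write as $u,y,v$ respectively. Join $u$ to $y$ if $\lfloor2d(u,y)\rfloor=i$. Join $y$ to $v$ if $\lfloor2d(y,v)\rfloor=j$. Join $u$ to $v$ if $\{u,v\}$ is thin and $d(u,v)\ge(i+j)/2$. Every triangle has $y\in I(u,v)$, so there are at most $Kn^2$ triangles. By Lemma~\ref{lem:removal}, some $o(n^2)$ edges meet them all. Let $F$ be the set of pairs underlying these edges, over all $i,j$. Then $|F|=o(n^2)$.

Let $B(u)$ consist of the vertices reachable from $u$ along at most $K$ poor edges, and of the vertices $y$ with $c(y)>\frac12$ and $\{u,y\}\in F$. The first part has size $O_\eps(1)$ by Lemma~\ref{lem:decomp}(a).

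Take a thin pair $\{u,v\}\notin F$ and a shortest path $P$ between its ends. The path has at most $K$ vertices, so each interior vertex $y$ forms a triangle with $u$ and $v$ in one of the tripartite graphs. Hence $\{u,y\}\in F$ or $\{y,v\}\in F$. It follows that
\begin{equation}\label{eq:cover}
\text{every vertex of $P$ with budget above $\tfrac12$ lies in $B(u)\cup B(v)$.}
\end{equation}
If all edges of $P$ are poor, then $v\in B(u)\cap B(v)$ and the pair is easy. Otherwise we find $\alpha\in B(u)$ and $\beta\in B(v)$ on $P$ with $c(\alpha)+c(\beta)\ge1$, as follows.

Let $xy$ be the first rich edge on the way from $u$, with $x$ before $y$. Then $x\in B(u)$. If $y\in B(v)$, take $\alpha=x$ and $\beta=y$. If not, one of $x,y$ lies in $B(u)$ and has budget at least $\frac12$: either $c(x)\ge\frac12$, or $c(y)>\frac12$ and \eqref{eq:cover} applies. The same argument from the side of $v$ either finishes the search or finds a vertex of $P$ in $B(v)$ with budget at least $\frac12$. In the last case, these two vertices serve as $\alpha$ and $\beta$.

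If $\alpha=\beta$, $\alpha=v$ or $\beta=u$, the pair is easy. Otherwise declare it hard, with $h(v,u)=\alpha$ and $h(u,v)=\beta$. Finally, whenever more than $\sqrt n$ hard pairs $\{u,v\}$ have $h(u,v)=y$, add $y$ to $B(u)$ and reclassify those pairs as easy. This adds at most $\sqrt n$ vertices to each $B(u)$.
\end{proof}

\subsection{A Sampling Lemma}

A label will describe a random set of marks by pointing to a row of a random table. The next lemma is a simple form of the rejection sampling used in communication complexity \cite{HJMR10}.

\begin{lemma}\label{lem:sample}
Consider at most $n$ positions $i$, with \emph{priors} $q_i\in[\frac15,\frac12]$ and \emph{rates} $\tau_i\in\{0,1\}\cup[\frac15,\frac45]$. Let $\Lambda=\sum_i\KL(\tau_i\|q_i)$. Take a table of independent uniform numbers in $[0,1]$, and let $w_t$ be the word whose $i$-th bit is $1$ exactly when entry $(t,i)$ is below $q_i$. For large $n$, a randomized procedure that sees the table can choose an index $T\le2^{\Lambda+2n^{2/3}}$ such that $w_T$ is within total variation distance $n^{-2}$ of independent bits with means $\tau_i$.
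\end{lemma}
\begin{proof}
Let $P$ and $Q$ be the product distributions with means $\tau_i$ and $q_i$. Let $M=2^{\Lambda+n^{2/3}}$, and call a word $w$ \emph{typical} if $P(w)\le MQ(w)$. Under $P$, the quantity $\log(P(w)/Q(w))$ has mean $\Lambda$ and is a sum of independent terms of absolute value at most $\log5$. By Hoeffding's inequality, $w$ is typical with probability $1-e^{-\Omega(n^{1/3})}$.

Scan the rows in order. Accept a typical $w_t$ with probability $P(w_t)/(MQ(w_t))$, and reject all other words. Each row is accepted with probability at least $1/(2M)$. The first accepted word has distribution $P$ conditioned on being typical. Let $T$ be its index if that is at most $2^{n^{2/3}}M$, and let $T=1$ otherwise. The second case has probability $o(n^{-2})$.
\end{proof}

\section{Shorter Approximate Distance Labels}\label{sec:labels}

\subsection{A Warm-Up Scheme}

We first reduce labeling to a marking problem. A simple solution of that problem already improves on \cite{AGHP16,GKU16}, and the next subsection gives the solution that we need for the optimal bound.

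Fix the objects of Lemmas~\ref{lem:decomp} and~\ref{lem:hub}. Each pair $\{u,y\}$ has two \emph{arcs}. The arc $(u,y)$ has \emph{tail} $u$ and \emph{head} $y$, and it is \emph{bad} if $y\in U(u)$ and $e(u,y)\ge d(u,y)+1$. We will mark some of the bad arcs. An arc is \emph{settled} if it is marked or is not bad.

The \emph{witness arcs} of a hard pair $\{u,v\}$ are $(u,h(u,v))$ and $(v,h(v,u))$. The pair is \emph{served} if one of its own two arcs is settled, or if a witness arc whose head has budget above $\frac14$ is settled.

\begin{definition}[Marking rule]
In a \emph{marking rule}, every pair independently draws a \emph{plan}, from a distribution that depends only on the numbers and budgets of its two vertices. For each of three stages, the plan says which arcs of the pair are \emph{active}, and gives each active arc a prior $q\in[\frac15,\frac12]$. In each stage, every active arc receives a rate $\tau\in\{0,1\}\cup[\frac15,\frac45]$. It is then marked independently with probability $\tau$, at \emph{cost} $\KL(\tau\|q)$. The rates obey the following conditions.
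\begin{itemize}
\item An arc that is not bad has rate $0$.
\item In stages 1 and 2, a rate depends only on the arc's own pair: on its plan, on which of its arcs are bad, and on their earlier marks.
\item In stage 3, a bad arc has rate $1$ if its pair is hard and is not served after stage 2. Otherwise it has rate $q$, which costs nothing.
\end{itemize}
The rule has \emph{ratio} $\theta$ if every hard pair always ends up served, and every arc $(u,y)$ has expected total cost at most $\theta c(y)$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that a marking rule has ratio $\theta\le2$ on every graph. Then there is a $+(1+3\eps)$-approximate scheme of length $\theta n/4+O(\eps^{1/4}n)$.
\end{lemma}

Before proving the lemma, we show how it is used. To treat an arc \emph{fully} means to activate it in stage 1 with prior $\frac12$, and with rate $1$ if it is bad. This costs $1$ and settles the arc.

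\begin{corollary}[Warm-up]
Unweighted graphs have $+1$-approximate labels of length $n/3+o(n)$.
\end{corollary}
\begin{proof}
Call a vertex \emph{big} if its budget is at least $\frac12$, and \emph{small} otherwise. For two big vertices, treat fully the first arc, the second arc, or both, with probability $\frac13$ each. For a big and a small vertex, treat fully the arc into the big one with probability $\frac23$, and the opposite arc otherwise. For two small vertices, activate a uniformly random one of the two arcs in stage 3, with prior $\frac13$. Every hard pair is served.

A hard pair of small vertices has a big witness, so it is unserved after stage 2 with probability at most $\frac13$. Each arc between small vertices thus has expected cost at most $\frac12\max\{\log\frac32,\frac13\log3\}<\frac13$. Any other arc into a small vertex has expected cost $\frac13$, and an arc into a big vertex has expected cost $\frac23$. So the ratio is $\frac43$. Apply Lemma~\ref{lem:reduction}, round the output down, and let $\eps$ tend to $0$ slowly.
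\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
\emph{Costs are concentrated.}
Let $C(u)$ be the total cost of the arcs $(u,v)$ with $v\in U(u)$, so that $\E[C(u)]\le\theta c(U(u))$. The \emph{state} of a pair is its plan together with its marks from stages 1 and 2. Different pairs have independent states. The cost of $(u,v)$ is $O(1)$. It is determined by the state of $\{u,v\}$ and, for a hard pair, by the states of $\{u,h(u,v)\}$ and $\{v,h(v,u)\}$.

Fix $u$. By Lemma~\ref{lem:hub}, a pair containing $u$ affects at most $\sqrt n+1$ terms of $C(u)$. Any other pair $\{x,y\}$ affects only the terms with $v\in\{x,y\}$. Each term is therefore independent of all but $O(\sqrt n)$ others, and $C(u)$ has variance $O(n^{3/2})$. By Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:excess}
\sum_u\bigl(C(u)-\theta c(U(u))\bigr)^+\le\eps n^2.
\end{equation}

\medskip\noindent\emph{Storing the marks.}
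Assume for now that the encoder and decoder share a random \emph{seed}. It consists of one uniform number per pair, used to draw the plan, and one table per vertex and stage, with columns indexed by vertex numbers. In each stage and for each $u$, apply Lemma~\ref{lem:sample} to the active arcs $(u,y)$ with $y\in U(u)$. There are $3n$ applications, each on a fresh table. So the resulting process can be coupled to agree with the marking rule with probability at least $1-3/n$.

Thus, with probability $1-o(1)$, only bad arcs are marked, all hard pairs are served, and \eqref{eq:excess} holds. The three indices chosen for $u$ take $C(u)+O(n^{2/3})$ bits. For $y\in U(u)$, they reveal whether $(u,y)$ is marked, given the seed and the numbers and budgets of $u$ and $y$.

We remove the randomness by Newman's argument \cite{New91}. Call a seed \emph{good} if some choice of indices has the properties just listed. This depends on the graph only through the budgets, the sets $U(u)$, the bad arcs, and the hard pairs with their witnesses. There are $2^{O(n^2\log n)}$ possibilities for these data. For each of them, a random seed is good with probability at least $\frac12$. Hence some fixed sequence of $n^3$ seeds contains a good seed for every graph. We make this sequence part of the decoder, and write the position of a good seed in every label.

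\medskip\noindent\emph{Labels and decoding.}
The label of $u$ contains its base label, its three indices, and its lists for $A$ and $B(u)$. It also contains the budget of each member of $B(u)$, and the tag of each member with budget at most $\frac12$. Apart from the indices, the total length is $O(\eps n^2)$. By \eqref{eq:excess} and Lemma~\ref{lem:decomp}(c), the label lengths $\ell(u)$ satisfy
\begin{equation}\label{eq:length}
\sum_u\bigl(\ell(u)-\theta n/4\bigr)^+=O(\eps n^2).
\end{equation}

Let $\tilde e(u,y)=e(u,y)-1$ if $(u,y)$ is marked, and $\tilde e(u,y)=e(u,y)$ otherwise. Since only bad arcs are marked, $\tilde e\ge d$. By Lemma~\ref{lem:decomp}(d), the labels of $u$ and $v$ determine $\tilde e(u,v)$, and also $\tilde e(u,y)$ for every $y\in B(v)$ with $c(y)>\frac14$. The decoder outputs $0$ if $u=v$. Otherwise it outputs the least of the following values and of their counterparts with $u$ and $v$ exchanged:
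\begin{itemize}
\item $\bd(u,y)+\bd(y,v)$, for $y\in A\cup(B(u)\cap B(v))$;
\item $\tilde e(u,v)$;
\item $\tilde e(u,y)+\bd(y,v)$, for $y\in B(v)$ with $c(y)>\frac14$.
\end{itemize}
The output is at least $d(u,v)$, and for an easy pair it is at most $d(u,v)+1+2\eps$.

Suppose that a hard pair is served by the arc $(u,y)$. Then $y$ lies on a shortest $u$--$v$ path. Some shortest $u$--$y$ path contains a vertex of budget above $\frac14$: a witness if $y=v$, and $y$ itself otherwise. So $e(u,y)\le d(u,y)+2+2\eps$ by Lemma~\ref{lem:decomp}(b). If the arc is marked, we subtract $1$ from this. If it is not bad, then already $e(u,y)\le d(u,y)+1+\eps$. In both cases the output is at most $d(u,v)+1+3\eps$.

\medskip\noindent\emph{Removing the exceptions.}
Call a pair \emph{exceptional} if it is neither easy nor hard. Let $X$ be the set of vertices $u$ that have $\ell(u)>\theta n/4+\sqrt\eps\,n$ or lie in more than $\sqrt\eps\,n$ exceptional pairs. By \eqref{eq:length} and Lemma~\ref{lem:hub}, $|X|=O(\sqrt\eps\,n)$.

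A vertex in $X$ discards its label, and stores only its number and its list for $X$. Every other vertex keeps its label, and adds a list for $X$ and for its partners in exceptional pairs. These lists take $O(\eps^{1/4}n)$ bits by Lemma~\ref{lem:list}. If one queried vertex appears in the new list of the other, the decoder returns the listed value. Otherwise both vertices have kept their labels and the pair is easy or hard, so the decoder proceeds as above.
\end{proof}

\subsection{An Optimal Scheme}

The warm-up rule pays for every early mark with a whole bit. We now place marks more cheaply and reach ratio $1$. We need one numerical estimate for stage 3. Let $L(\kappa)=-\log(1-2^{-\kappa})$. With prior $1-2^{-\kappa}$, rate $0$ costs $\kappa$ and rate $1$ costs $L(\kappa)$.

\begin{lemma}\label{lem:tangent}
For $0.35\le\kappa\le0.7$ we have $\kappa/L(\kappa)\ge0.95\kappa-0.193$.
\end{lemma}
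\begin{proof}
Put $y=2^{-\kappa}<0.79$. Then $L'=-y/(1-y)$ and $L''=y\ln2/(1-y)^2$, so
\[
(1/L)''=\frac{2(L')^2-LL''}{L^3}=\frac{y\,\bigl(2y+\ln(1-y)\bigr)}{(1-y)^2L^3}.
\]
The function $2y+\ln(1-y)$ is concave, zero at $0$ and positive at $0.79$. Hence $1/L$ is convex on our interval. It is also positive and increasing, so $\kappa/L(\kappa)$ is convex.

We have $L(\frac12)=\log(2+\sqrt2)=1.77155\ldots$ and $L'(\frac12)=-(1+\sqrt2)$. At $\kappa=\frac12$, the function $\kappa/L(\kappa)$ therefore has value above $0.2822$ and slope between $0.949$ and $0.95$. Its tangent there is at least $0.282+0.95(\kappa-\frac12)$ for all $\kappa\le0.7$.
\end{proof}

\begin{lemma}\label{lem:rule}
There is a marking rule of ratio $1$.
\end{lemma}

\begin{proof}
We use two further operations.

To \emph{halve} an arc, activate it in stage 1 with prior $\frac15$, and with rate $\frac12$ if it is bad. The cost is always $\KL(0\|\frac15)=\KL(\frac12\|\frac15)=\log\frac54<0.322$. The arc remains unsettled with probability at most $\frac12$.

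To \emph{split} a pair, choose one of its arcs uniformly as the \emph{leader}, and call the other the \emph{follower}. Activate the leader in stage 1 with prior $\frac13$, and with rate $\frac23$ if it is bad. Activate the follower in stage 2 with prior $\frac14$. A bad follower has rate $1$ if the leader is bad and unmarked, rate $\frac14$ if the leader is marked, and rate $\frac12$ if the leader is not bad. This is a version of the classical coding of one bit by two descriptions with no excess rate \cite{EC82,BZ83}. It has three properties.
\begin{itemize}
\item At least one of the two arcs becomes settled.
\item Each arc has expected cost at most $\frac12$. If it is not bad, its expected cost is $\frac12(\log\frac32+\log\frac43)=\frac12$. A bad leader costs $\KL(\frac23\|\frac13)=\frac13$. A bad follower costs $\frac13\cdot2$ in expectation if the leader is bad, and $\frac12\log\frac43<\frac23$ otherwise.
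\item Each arc remains unsettled with probability at most $\frac5{12}$. Indeed, a bad leader is marked with probability $\frac23$. A bad follower is marked with probability $\frac12$ in both cases, since $\frac13+\frac23\cdot\frac14=\frac12$.
\end{itemize}

Consider a pair with budgets $a\ge b$. Its \emph{$a$-arc} is the arc into the vertex of budget $a$, and its \emph{$b$-arc} is the other one. Ties are broken by vertex number.

\medskip\noindent\emph{Rich pairs.}
With probability $2-2a$, split the pair. With probability $a+b-1$, treat both arcs fully. With the remaining probability $a-b$, treat only the $a$-arc fully. One arc is always settled, so a rich hard pair is served. The expected costs of the two arcs are at most
\[
(1-a)+(2a-1)=a\qquad\text{and}\qquad(1-a)+(a+b-1)=b.
\]

\medskip\noindent\emph{Poor pairs.}
In stage 1, handle the two arcs independently, according to the budget $t$ of the head. If $t\le\frac12$, halve the arc with probability $4t-1$, and otherwise do nothing. If $t>\frac12$, treat it fully with probability $2t-1$, and otherwise halve it. The expected cost is at most $t-r(t)$, where
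\[
r(t)=\begin{cases}\frac14-0.072\,(4t-1)&\text{if }t\le\frac12,\\[2pt]0.178\,(2-2t)&\text{if }t>\frac12.\end{cases}
\]
Since the pair is poor, $b<\frac12$ and $a<\frac34$. So an arc is treated fully with probability $z=(2a-1)^+<\frac12$. If this does not happen, activate one of the two arcs in stage 3. Choose it independently, with probabilities proportional to $r(a)$ and $r(b)$, and give it the prior $1-2^{-\kappa}$, where
\[
\kappa=\frac{r(a)+r(b)}{1-z}\in[0.356,\,0.678].
\]
This prior lies in $[\frac15,\frac12]$. By the definition of the rates in stage 3, a poor hard pair always ends up served.

The arc with head budget $t\in\{a,b\}$ is active in stage 3 with probability $r(t)/\kappa$. It remains to show that its expected cost in that stage, given that it is active, is at most $\kappa$. This is clear if the arc is not bad or the pair is not hard. For hard pairs, we first bound the probability that the witnesses fail. Define the increasing function
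\[
\rho(s)=s-\tfrac16\min\{s,1-s\}.
\]

\begin{claim}\label{clm:witness}
Let $\{u,v\}$ be a poor hard pair with budgets $a\ge b$. Conditioned on any state of this pair, it is unserved after stage 2 with probability at most $\max\{\frac9{32},\rho(a)\}$.
\end{claim}
\begin{proof}
Let $m(t)=\frac32-2t$ for $t\le\frac12$, and $m(t)=1-t$ for $t\ge\frac12$. Consider any arc with tail budget $s$ and head budget $t$. If its pair is poor, the arc is unsettled after stage 2 with probability at most $m(t)$. If its pair is rich, this probability is at most $\frac56(1-t)$ when $t\ge s$, and at most $\frac56(1-s)+s-t$ when $t<s$. Both expressions equal
\[
(1-t)-\tfrac16\min\{1-s,1-t\}.
\]
This is at most $1-t\le m(t)$. It is also at most $\rho(s)$, because it increases with $1-t$, and $1-t\le s$ in a rich pair.

Suppose that neither witness of $\{u,v\}$ is $u$ or $v$, and let $t\le t'$ be their budgets. The witness arcs belong to two distinct pairs other than $\{u,v\}$. By independence, both fail to serve $\{u,v\}$ with probability at most $m(t)m(t')$. This includes the case of a witness of budget $\frac14$, which cannot serve, because $m(\frac14)=1$. If $t\ge\frac12$, the product is at most $\frac14$. Otherwise $t'\ge1-t$, and the product is at most $(\frac32-2t)\,t\le\frac9{32}$.

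In the remaining case we may assume by symmetry that $h(v,u)=u$. Then $y=h(u,v)$ satisfies $c(y)\ge1-c(u)>c(v)\ge\frac14$. So $y\neq v$, the pair $\{u,y\}$ is rich, and the arc $(u,y)$ serves $\{u,v\}$ if it is settled. It is unsettled with probability at most $\rho(c(u))\le\rho(a)$, independently of the state of $\{u,v\}$.
\end{proof}

Let $\mu$ be the probability that a poor hard pair is unserved after stage 2, given that a particular one of its arcs is active in stage 3. We need $\mu L(\kappa)\le\kappa$. By Lemma~\ref{lem:tangent}, it suffices to prove
\begin{equation}\label{eq:goal}
\mu\le0.95\kappa-0.193.
\end{equation}
The pair is unserved only if both of its own arcs are unsettled. Put $w'=4b-1\in[0,1]$. The $b$-arc is unsettled with probability at most $1-w'/2$, independently of the $a$-arc and of the conditioning.

\medskip\noindent\emph{Case 1: $a\le\frac12$.}
Put $w=4a-1\in[0,1]$. Then $\kappa=\frac12-0.072(w+w')$, so the right side of \eqref{eq:goal} is $0.282-0.0684(w+w')$. Also $\rho(a)=\frac5{24}(1+w)$. By Claim~\ref{clm:witness},
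\[
\mu\le\Bigl(1-\frac w2\Bigr)\Bigl(1-\frac{w'}2\Bigr)\max\Bigl\{\frac9{32},\ \frac5{24}(1+w)\Bigr\}.
\]
If the maximum is $\frac9{32}$, then $ww'\le(w+w')/2$ gives
\[
\mu\le\tfrac9{32}\bigl(1-\tfrac38(w+w')\bigr)\le0.282-0.1(w+w'),
\]
as required. Otherwise $\mu\le Q\,(1-w'/2)$, where $Q=\frac5{48}(2+w-w^2)\ge\frac5{24}$. Thus $\mu\le Q-0.1w'$, and \eqref{eq:goal} follows from
\[
Q+0.0684\,w\le\frac5{24}+\frac{(5/48+0.0684)^2}{4\cdot5/48}<0.28.
\]

\medskip\noindent\emph{Case 2: $a>\frac12$.}
Now $\kappa=0.178+(\frac14-0.072w')/(1-z)$, so the right side of \eqref{eq:goal} is
\[
\frac{0.2375}{1-z}-0.0239-\frac{0.0684}{1-z}\,w'.
\]
Under our conditioning the $a$-arc is halved. Since $\rho(a)=\frac{5+7z}{12}>\frac9{32}$, Claim~\ref{clm:witness} gives
\[
\mu\le\frac{5+7z}{24}-\frac{5+7z}{48}\,w'.
\]
For $0\le z\le\frac12$ we have $(5+7z)(1-z)\ge4.25$, and so $\frac{5+7z}{48}\ge\frac{0.0684}{1-z}$. This handles the terms with $w'$. For the other terms, $\frac1{1-z}\ge1+z+z^2$ gives
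\[
\frac{0.2375}{1-z}-0.0239-\frac{5+7z}{24}\ge0.005-0.055z+0.2375z^2>0,
\]
since the quadratic has negative discriminant.

So \eqref{eq:goal} holds in both cases. An arc of a poor pair with head budget $t$ therefore has expected total cost at most $(t-r(t))+r(t)=t$.
\end{proof}

The two theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By Lemmas~\ref{lem:reduction} and~\ref{lem:rule}, for every admissible $\eps\le\delta/3$ and all large $n$, there is a scheme with error at most $(1+\delta)W$ and length $n/4+O(\eps^{1/4}n)$. Let $\eps$ tend to $0$ sufficiently slowly with $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:weighted} with $W=1$ and $\delta=\frac12$, and round the output down. The result is $d(u,v)$ or $d(u,v)+1$. In a bipartite graph, add the side of each vertex to its label. The two sides give the parity of $d(u,v)$, which selects the correct value.
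\end{proof}

\section{Lower Bounds}\label{sec:lower}

For completeness we recall the counting bound (see \cite{AGHP16}) that our theorems match.

\begin{lemma}
Any scheme with additive error less than $2W$ for bipartite graphs whose edges all have weight $W$ has length at least $n/4-O(1)$.
\end{lemma}
\begin{proof}
Fix sides of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Vertices on opposite sides are at distance $W$ if they are adjacent, and at least $3W$ otherwise. So the labels determine the graph. There are $2^{\lfloor n^2/4\rfloor}$ graphs, and fewer than $2^{(\ell+1)n}$ assignments of labels of length at most $\ell$.
\end{proof}

Triangle-free graphs, like bipartite graphs, have adjacency labels of length $n/4+o(n)$ \cite{BEGS21}. Their exact distance labels must be longer.

\begin{lemma}
Any exact scheme for unweighted triangle-free graphs has length at least $0.27n-O(1)$.
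\end{lemma}
\begin{proof}
Let $t=\lfloor n/7\rfloor$. Take an independent set $X$ of size $3t$, a set $Y$ of size $2t$, and a new neighbor $y'$ for each $y\in Y$. Leave any other vertices isolated. For each $x\in X$ and $y\in Y$, join $x$ to $y$, to $y'$, or to neither. The graph is triangle-free, and $d(x,y)$ is $1$, $2$, or at least $3$, respectively. So the $5t$ labels of $X\cup Y$ distinguish $3^{6t^2}$ graphs. The length $\ell$ satisfies $\ell+1\ge\frac65t\log3>1.9t$.
\end{proof}

\section{Open Problems}\label{sec:open}

The most immediate question is whether length $n/4+o(n)$ can be combined with fast decoding. Our decoder consults tables of exponential size, and it scans the sets $B(u)$ and $B(v)$. Constant decoding time would require replacing both steps.

The second-order term is also open. Is length $n/4+O(n^{1-\gamma})$ possible for some $\gamma>0$? Our use of the triangle removal lemma cannot give such a bound.

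Finally, Theorem~\ref{thm:weighted} determines the leading constant for every error $\eta W$ with fixed $1<\eta<2$. For $\eta<1$, one correction bit per pair no longer suffices, and we do not know the optimal constant.

\end{document}
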